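# Isospin breaking corrections to the τ-based muon g−2 from Euclidean correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the first-order isospin breaking correction to the $a_\mu^{\rm had,LO}$ integral of the photon-inclusive τ spectral function through the isospin-symmetric spectral function and two Euclidean QCD correlators. The formula needs neither a model of the ρ meson nor an inverse Laplace transform. It covers the exchange of a photon between the τ and the hadrons, which has been the obstacle to a first-principles calculation, and we obtain the kernel of this term in closed form. The correlators are not evaluated numerically here.

## 1 Introduction

The Standard Model value of the muon anomaly is about four times less precise than its measurement, mainly because of the leading order hadronic term $a_\mu^{\rm had,LO}$ [1]. Hadronic τ decays give access to the isovector part of this term independently of $e^+e^-$ data, provided that isospin breaking (IB) is corrected for [2].

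López Castro and collaborators found a shift of $(-16.07\pm1.85)\times10^{-10}$ in the ππ channel, using scalar QED and resonance models [3]. The long-distance correction has since been treated dispersively [4], and the short-distance matching has been improved [5]. The ratio of pion form factors remains model dependent, and Ref. [1] assigns it an error of $4.7\times10^{-10}$. Fits of the ρ line shapes give a total shift of $(-12.2\pm3.4)\times10^{-10}$ [6]. A contact-interaction model has also been used to estimate IB in the ρππ coupling [7].

Two groups have proposed to replace such models by lattice QCD [8, 9]. Both split the photonic corrections into leptonic, factorizable and non-factorizable classes, and both can treat the first two. For the third, Bruno *et al.* [8] meet a problem of analytic continuation from Euclidean to Minkowski space, and suggest borrowing it from the dispersive approach. Di Carlo *et al.* [9], who study the total rate by spectral reconstruction, list it among the main open steps.

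In this paper we show that the continuation is unnecessary for $a_\mu^{\rm had,LO}$. If the photon is counted in the invariant mass, the τ spectrum at order α is the discontinuity of a function with only a right-hand cut. Its $g-2$ moment is then an integral over spacelike points, and we reduce the non-factorizable term at those points to convergent Euclidean integrals.

Several tools are taken from earlier work: forward dispersion relations [10], the spacelike form of the $g-2$ integral [11], the evaluation of lattice amplitudes below threshold [12], and the splitting of box graphs into Wick and residue terms [13]. The new results are Eq. (3), the kernel in Eq. (13), and the bounds (17) and (18).

## 2 IB corrections to the dispersion integral at spacelike momenta

The contribution of a ratio $R(s)$ to the anomaly is [11]

$$
a_\mu[R]=\frac{\alpha^2}{3\pi^2}\int_0^\infty\! ds\,\frac{K(s)}{s}R(s),\qquad
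K(s)=m_\mu^2\int_0^1\!\frac{\xi^2\,d\xi}{s+Q_\xi^2},\qquad Q_\xi^2=\frac{m_\mu^2\xi^2}{1-\xi}. \tag{1}
$$

We write $V^\mu=\bar d\gamma^\mu u$ and $J^\mu=V^\mu-A^\mu=\bar d\gamma^\mu(1-\gamma_5)u$. The electromagnetic current is $j=V_3+j_0$, with $V_3$ isovector and $j_0$ isoscalar. Let $\Pi_0$ be the one-photon-irreducible correlator of $\sqrt2\,V_3$. Then $R_0=6\pi\,{\rm Im}\,\Pi_0$ is the isovector part of the bare $e^+e^-$ ratio. The rest of that ratio, including ρ–ω mixing, comes from $\langle V_3j_0\rangle$ and $\langle j_0j_0\rangle$, whose contributions to $a_\mu$ are already Euclidean quantities.

For the decay $\tau(p)\to\nu(k)+{\rm hadrons}\,(\gamma)$ we set

$$m=m_\tau,\qquad q=p-k,\qquad s=q^2,\qquad \kappa=2p\cdot k=m^2-s .$$

Thus $s$ includes any radiated photon. The uncorrected τ ratio is

$$
R_\tau(s)=\frac{m^2}{2|V_{ud}|^2\,\Gamma_e}\left(1-\frac{s}{m^2}\right)^{-2}\left(1+\frac{2s}{m^2}\right)^{-1}\frac{d\Gamma_V}{ds}, \tag{2}
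$$

where $\Gamma_e$ is the electronic width. The vector part $\Gamma_V$ of the non-strange rate, and the extension of $R_\tau$ to $s>m^2$, are defined in subsection 2.1.

Our main result is that, to first order in α and $m_u-m_d$,

$$
\boxed{\;\Delta a_\mu\equiv a_\mu[R_0]-a_\mu[R_\tau]=-\delta_{\rm SD}\,a_\mu[R_0]-\alpha^2m_\mu^2\int_0^1\! d\xi\,\xi^2\;\delta f\!\left[0,-Q_\xi^2,-\tfrac{m^2}{2}\right].\;} \tag{3}
$$

The square brackets under the integral denote the divided difference $f[s_1,s_2,s_3]=\sum_i f(s_i)/\prod_{j\ne i}(s_i-s_j)$. The function

$$\delta f=f_{\rm lep}+f_{\rm fac}+f_{\rm nf}$$

is given by Eqs. (8), (9) and (13), and is needed only for $s\le0$. Table 1 lists the inputs.

We use the Feynman gauge and a Pauli–Villars photon propagator $P(x)$, where $x$ is minus the squared photon momentum. It equals $1/x$ at small $x$ and falls fast enough for the photon loops to converge. Its scale Λ is defined by $\int_\epsilon^\infty P\,dx\to\ln(\Lambda^2/\epsilon)$. The known short-distance matching [14] and correction to $\Gamma_e$ [15] give

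$$
\delta_{\rm SD}=\frac{\alpha}{\pi}\ln\frac{M_Z^2}{\Lambda^2}-\frac{\alpha}{2\pi}\left(\frac{25}{4}-\pi^2\right), \tag{4}
$$

up to $O(\alpha\alpha_s)$ and terms suppressed by $1/\Lambda^2$. Higher-order matching changes only this constant.

The derivation rests on two assumptions that are customary in dispersive work.

- **(A)** Correlators of currents have the singularities of Feynman graphs, of arbitrary order, whose lines are hadrons of mass at least $m_\pi$.
- **(B)** Their growth at large momenta follows QCD power counting, up to logarithms.

**Table 1.** The terms of Eq. (3). The split is gauge dependent, so the last column is only indicative.

| Term | Nonperturbative input | Counterpart in Ref. [3] |
|---|---|---|
| $\delta_{\rm SD}$ | isospin-symmetric spectral function | $S_{\rm EW}$ |
| $f_{\rm lep}$ | isospin-symmetric spectral function | part of $G_{\rm EM}$ |
| $f_{\rm fac}$ | four isovector currents | FSR, π and ρ mass differences, ρ width difference |
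| $f_{\rm nf}$ | $\langle V^\dagger J\,j\rangle$ | part of $G_{\rm EM}$ |

### 2.1 The forward amplitude

Let $T(p,k)$ be the spin-averaged forward amplitude whose cuts give the decay rate. With $\hat a=\gamma\cdot a$, its lowest order is

$$
T_0=L_{\nu\mu}(p,k)\,\Pi^{\nu\mu}(q),\qquad L_{\nu\mu}(p,k)={\rm Tr}\,[\hat p\gamma_\nu\hat k\gamma_\mu(1-\gamma_5)],
$$

$$
\Pi^{\nu\mu}(q)=i\!\int\! d^4z\,e^{iqz}\langle {\rm T}\,V^{\nu\dagger}(z)V^\mu(0)\rangle=(q^\nu q^\mu-q^2g^{\nu\mu})\,\Pi^{(1)}+q^\nu q^\mu\,\Pi^{(0)} .
$$

At order α the photon has both ends on the τ line, both ends on the hadrons, or one end on each. In the last case one weak current carries the full momentum $q$, and we call it the outer current. We define the vector part by taking both currents to be $V$ in the first two classes, and by taking the outer current to be $V$ in the third. Exchanging $V$ and $A$ gives the axial part. The two parts add up to the full amplitude, since $\langle V^\dagger A\rangle$ vanishes by parity. Graphs in which the external τ is a spectator have no cut and are omitted.

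Every numerator contains $\hat k$. After the loop integrations it is a polynomial in $p\cdot k$ that vanishes at $k=0$, because $k^2=0$. Hence

$$T=2\kappa f(s),$$

where $f$ has no kinematic pole. For example, contracting $L$ with Π gives $f=(m^2+2s)\Pi^{(1)}+m^2\Pi^{(0)}$.

The optical theorem reads, apart from the short-distance factor,

$$
d\Gamma_V=\frac{G_F^2|V_{ud}|^2}{4m}\,2\,{\rm Im}\,T\,\frac{d^3k}{(2\pi)^32k^0},\qquad k^0=\frac{\kappa}{2m}.
$$

Inserting it in Eq. (2), we find

$$
R_\tau(s)=(1+\delta_{\rm SD})\,\frac{6\pi\,{\rm Im}f(s)}{m^2+2s}. \tag{5}
$$

The double zero of the phase space has cancelled exactly. Equation (5) also defines $R_\tau$ for $s>m^2$, where the cut describes $\bar\nu_\tau\tau$ annihilation.

We now show that $f$ is analytic outside $[m_\pi^2,\infty)$. Consider a graph with three external vertices, and view its Feynman parameters $\lambda_e$ as electrical resistances. The loop integrations give polynomials in the invariants times powers or logarithms of [16]

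$$
\Phi=\sum_e\lambda_em_e^2-\sum_{i=1}^3r_is_i . \tag{6}
$$

Here $s_i$ is the squared momentum entering vertex $i$, and the $r_i\ge0$ are the arms of the equivalent star network. The resistance $r_i+r_j$ between two vertices is at most the sum of the $\lambda_e$ along any path that joins them.

A non-factorizable graph has exactly three external vertices. The first is where the external τ meets the photon, with $s_1=m^2$. The second is the inner weak vertex, with $s_2=k^2=0$. The third is the outer vertex, with $s_3=s$.

The τ propagator joins vertices 1 and 2, so $r_1\le\lambda_\tau$. A path of hadron lines joins vertices 2 and 3, so $m_\pi^2r_3\le\sum_{\rm had}\lambda_em_e^2$. Therefore

$$
\Phi=\Phi_0-r_3s,\qquad \Phi_0\ge\sum_{\rm had}\lambda_em_e^2\ge m_\pi^2r_3 ,
$$

and Φ cannot vanish unless $s$ is real and at least $m_\pi^2$. In particular, the instability of the τ produces neither a left-hand cut nor complex singularities.

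The same argument applies to the leptonic graph. In forward kinematics its two τ propagators carry equal momenta, so they act as two lines in series between vertices 1 and 2. The factorizable graphs are two-point graphs, for which the hadronic path alone gives the bound.

By (B), $|f|$ grows at most as $|s|$ times logarithms. Cauchy's theorem then gives, for $s_i\le0$,

$$
f[s_1,s_2,s_3]=\frac1\pi\int_{m_\pi^2}^\infty\frac{{\rm Im}f(s)\,ds}{(s-s_1)(s-s_2)(s-s_3)} .
$$

Combining this with Eqs. (1) and (5), we obtain

$$
a_\mu[R_\tau]=(1+\delta_{\rm SD})\,\alpha^2m_\mu^2\int_0^1\! d\xi\,\xi^2\,f\!\left[0,-Q_\xi^2,-\tfrac{m^2}2\right]. \tag{7}
$$

The same identity gives $a_\mu[R_0]$ if we drop $\delta_{\rm SD}$ and replace $f$ by $(m^2+2s)\Pi_0$. Subtracting the two yields Eq. (3), with $\delta f=f-(m^2+2s)\Pi_0$.

A photon mass may be kept in these steps and removed at the end, because each class is infrared finite for $s\le0$, as seen below. Contact terms in the hadronic correlators contribute to $T$ at most quadratically in $k$. They add a linear function of $s$ to $f$, which the divided difference removes.

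The result extends beyond $g-2$. The function $[f(s)-f(-m^2/2)]/(m^2+2s)$ obeys the once-subtracted dispersion relation of an ordinary vacuum polarization, with the spectral function (5). Every Euclidean time window therefore follows from the same spacelike values [17].

### 2.2 Leptonic and factorizable corrections

These two classes are known [8, 9], and we only put them in the form required by Eq. (3). For a photon of momentum $l$ we write

$$
q'=q-l,\quad Q^2=-q^2,\quad x=-l^2,\quad y=-q'^2,\quad D=m^2-(p-l)^2,\quad [dl]=\frac{d^4l}{i\pi^2}.
$$

Thus $\kappa=m^2+Q^2$.

In the leptonic graph the τ line contributes $(\hat p-\hat l+m)\gamma_\rho(\hat p+m)\gamma^\rho(\hat p-\hat l+m)$. Its part that is odd in Dirac matrices is $\hat v$, with $v=(4m^2+2D-2x)(p-l)-2Dp$. We include the wave function renormalization through the Ward identity and find

$$
f_{\rm lep}=-\frac{\alpha}{8\pi\kappa}\int[dl]\,\frac{P(x)}{D^2}\left[L_{\nu\mu}(v,k)\,\Pi^{\nu\mu}(q')-\frac{v\cdot k}{p\cdot k}\,T_0\right]. \tag{8}
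$$

The bracket vanishes at $l=0$, so the integral is infrared finite. With the spectral representation of Π, it becomes a one-loop function folded with the isospin-symmetric spectral function.

In the factorizable class, isoscalar perturbations act equally on the charged and neutral correlators. These are the $j_0j_0$ insertion and the shift of $m_u+m_d$. The $V_3j_0$ insertion and the $m_u-m_d$ term are odd under G-parity and contribute to neither. What remains is

$$
f_{\rm fac}=\frac{L_{\nu\mu}(p,k)}{2\kappa}\,\frac{-ie^2}{2}\int\! d^4z\,d^4z_1d^4z_2\;e^{iqz}\,G_{\rho\sigma}(z_1-z_2)\,\big\langle {\rm T}\,O^{\nu\mu}(z)\,V_3^\rho(z_1)V_3^\sigma(z_2)\big\rangle_c . \tag{9}
$$

Here $O^{\nu\mu}(z)=V^{\nu\dagger}(z)V^\mu(0)-2V_3^\nu(z)V_3^\mu(0)$, $G_{\rho\sigma}$ is the regulated photon propagator, and the correlator is connected in QCD. In the frame $q^0=0$ this is an ordinary Euclidean integral, and the mass gap makes it infrared finite. Both its transverse and longitudinal parts enter.

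### 2.3 Non-factorizable correction

The hadronic input is

$$
W^{\nu\mu\rho}(q,l)=\int d^4z_1d^4z_2\;e^{iqz_1-ilz_2}\langle {\rm T}\,V^{\nu\dagger}(z_1)J^\mu(0)j^\rho(z_2)\rangle .
$$

By G-parity it consists of $\langle V^\dagger VV_3\rangle$ and $-\langle V^\dagger Aj_0\rangle$. For $s\le0$ the graph and its mirror image are real and equal. Using $(\hat p+m)\gamma_\rho(\hat p+m)=2p_\rho(\hat p+m)$, their sum is

$$
f_{\rm nf}=-\frac{\alpha}{4\pi\kappa}\int[dl]\,P(x)\,\frac{N_{\nu\mu\rho}W^{\nu\mu\rho}}{D},\qquad
N_{\nu\mu\rho}={\rm Tr}\,[\gamma_\nu\hat k\gamma_\mu(1-\gamma_5)(2p_\rho-\hat l\gamma_\rho)\hat p]. \tag{10}
$$

This is infrared finite because $W$ is regular at $l=0$ for spacelike $q$.

At fixed $q$ and $l$, the trace is at most cubic in $p$, while $W$ does not depend on $p$. The scalar products involving $p$ are $p^2=m^2$, $2p\cdot q=m^2-Q^2$ and $2p\cdot l=D-x$. Therefore

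$$
N_{\nu\mu\rho}W^{\nu\mu\rho}=\sum_{n=0}^3h_n(x,y;Q^2)\,D^n . \tag{11}
$$

This defines four functions $h_n$. Each is a linear combination of the invariant amplitudes of $W$ with polynomial coefficients.

To state the kernel we introduce

$$
\Delta=4Q^2y-(y+Q^2-x)^2,\qquad b=x-x_B,
$$

$$
x_B=\frac{(m^2-Q^2)(y-Q^2)}{\kappa},\qquad x_0=(\sqrt y-Q)^2,\qquad x_-=\frac{m^2(y-Q^2)^2}{\kappa\,(m^2+y)} .
$$

We also need two regions of the quadrant $x,y>0$:

$$
\mathcal E=\{\Delta>0\},\qquad \mathcal S=\{x_-<x<x_0,\ \ y\ \text{between}\ Q^2\ \text{and}\ m^4/Q^2\}. \tag{12}
$$

The region $\mathcal E$ is the one reached by real Euclidean momenta, and $\mathcal S$ is a strip along its edge. For every $Q>0$ we claim that

$$
\boxed{\;f_{\rm nf}(-Q^2)=-\frac{\alpha}{4\pi^2\kappa}\left[\int_{\mathcal E}\!dx\,dy\,P(x)\sum_{n=0}^3w_nh_n+\frac{\pi}{\kappa}\int_{\mathcal S}\!dx\,dy\,P(x)\,h_0\right],\;} \tag{13}
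$$

where

$$
w_0=\frac{\arg(b+i\sqrt\Delta)}{\kappa},\quad w_1=\frac{\sqrt\Delta}{2Q^2},\quad w_2=\frac{\kappa b\sqrt\Delta}{4Q^4},\quad w_3=\frac{\kappa^2(3b^2-\Delta)\sqrt\Delta}{24Q^6},
$$

and the argument lies in $(0,\pi)$. The value $f_{\rm nf}(0)$ is the limit $Q\to0$.

To derive Eq. (13), we choose the frame

$$
q=(0,0,0,Q),\qquad p=(E,0,0,-a),\qquad E=\frac{\kappa}{2Q},\qquad a=\frac{m^2-Q^2}{2Q},
$$

and rotate $l^0$ to the imaginary axis at fixed $\mathbf l$. In this frame $x=\mathbf l^2-(l^0)^2$ and $y=(\mathbf q-\mathbf l)^2-(l^0)^2$. By Eq. (6), the $h_n$ and $P$ are singular only for real $l^0$, with the usual Feynman prescription, so they do not obstruct the rotation. The only singularity crossed is the pole of $1/D$ at

$$l^0=E-E'+i0,\qquad E'=\sqrt{m^2+(\mathbf p-\mathbf l)^2},$$

and it is crossed when $E'<E$.

On the imaginary axis, let ϑ be the polar angle of the Euclidean vector $l$, measured from the time axis, in the three-space orthogonal to $q$. That component of $l$ has length $\sqrt\Delta/2Q$, and $l_z=(x-y+Q^2)/2Q$. Hence

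$$
[dl]=\frac{\sqrt\Delta\,dx\,dy}{2\pi Q^2}\,\frac{d\cos\vartheta}{2},\qquad D=\frac{\kappa}{2Q^2}\left(b+i\sqrt\Delta\cos\vartheta\right).
$$

The angular averages of $1$, $D$ and $D^2$ give $w_1$, $w_2$ and $w_3$. The average of $1/D$ gives $\arctan(\sqrt\Delta/b)/\kappa$ in place of $w_0$, with the principal branch of the arctangent.

At the pole only $h_0$ survives, and $p'=p-l$ is on shell. Setting $p'_\pm=E'\pm p'_z$, the residue contributes to the integral in Eq. (10) the amount

$$
\frac1\pi\int_{E'<E}\frac{d^3p'}{E'}\,Ph_0=\int dp'_+dp'_-\,Ph_0,\qquad p'_\pm>0,\quad p'_+p'_->m^2,\quad p'_++p'_-<2E .
$$

The virtualities are linear in these variables:

$$
y=\frac{\kappa}{Q}\,p'_+-m^2,\qquad x=\frac{m^2}{Q}\,p'_++Q\,p'_--2m^2 .
$$

It follows that $dx\,dy=\kappa\,dp'_+dp'_-$, and that the last two inequalities become $x_-<x<x_B$. The residue term is thus $\kappa^{-1}\int_\Omega dx\,dy\,Ph_0$, where $\Omega=\{x_-<x<x_B,\ y>-m^2\}$.

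The shape of Ω follows from two identities, both checked by expansion:

$$
x_B-x_-=\frac{(y-Q^2)(m^4-Q^2y)}{\kappa\,(m^2+y)},\qquad b^2+\Delta=\frac{4Q^2(m^2+y)}{\kappa}\,(x-x_-). \tag{14}
$$

The first shows that in Ω the variable $y$ lies between $Q^2$ and $m^4/Q^2$. So $x$ and $y$ are positive throughout Ω, and the pole never meets a hadronic threshold.

The second shows that $x>x_-$ in $\mathcal E$, so that $\Omega\cap\mathcal E$ is the part of $\mathcal E$ with $b<0$. There the residue adds π to the arctangent and turns it into $\arg(b+i\sqrt\Delta)$. It also shows that, for $y$ in the above range, $\Delta>0$ at $x=x_B$ and $\Delta\le0$ at $x=x_-$. Since $x_0$ is the smaller root of Δ, the rest of Ω is $\mathcal S$. This proves Eq. (13).

### 2.4 Evaluation in Euclidean time

Let $C^{\nu\mu\rho}(t_1,t_2)$ be the correlator that defines $W$, taken at Euclidean times $t_1,t_2$ and Fourier transformed in space. Following Ji and Jung [12], we write

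$$
W^{\nu\mu\rho}=-\int dt_1dt_2\;e^{q^0t_1-l^0t_2}\,C^{\nu\mu\rho}(t_1,t_2). \tag{15}
$$

In any time ordering, each of the two time intervals separates one current from the other two. If that current carries momentum $\ell$, the states propagating in the interval have energy at least $\sqrt{m_\pi^2+\boldsymbol\ell^2}$. The weight grows across the interval at a rate of at most $|{\rm Re}\,\ell^0|$. The integral therefore converges at large times whenever $|{\rm Re}\,\ell^0|\le|\boldsymbol\ell|$ for $\ell=q,q',l$. This covers all of Eq. (13), as follows.

- **The region $\mathcal E$.** Here $q^0=0$ and $l^0$ is imaginary, so Eq. (15) is a Fourier transform. The four $h_n$ follow from Eq. (11) at four values of ϑ.

- **The strip $\mathcal S$.** Here $q$, $q'$ and $l$ are real spacelike vectors, so the convergence condition holds. They span a timelike plane, in which we choose $q'^0=0$. Then $q^0=l^0=\omega$ and the weight is $e^{\omega(t_1-t_2)}$, with

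$$
\omega^2=-\frac{\Delta}{4y}. \tag{16}
$$

  At fixed $y$ this is largest at $x=x_-$, where $-\Delta=(x_B-x_-)^2$ by Eq. (14). For $Q\le m$ we obtain

$$
|\omega|\le\frac{(y-Q^2)(m^4-Q^2y)}{2\sqrt y\,\kappa\,(m^2+y)}\le\frac{m^2\sqrt y}{2(m^2+y)}\le\frac{m_\tau}{4}\simeq444\ {\rm MeV}. \tag{17}
$$

  Values $Q>m$ enter Eq. (3) only for $1-\xi<m_\mu^2/m^2\simeq0.0035$. Equation (15) converges there too.

- **Removing the growing weight.** The strip can also be reached from $\mathcal E$ by a convergent series. Apply Eq. (6) to a graph for $W$, and let vertex 3 be the electromagnetic current. Any cut that separates it from the other two vertices has total mass at least $M=2m_\pi$.

  By the max-flow min-cut theorem, there is a flow of value $M$ from vertex 3 to the other two that is at most $m_e$ on each line. By Thomson's principle, the resistance between vertex 3 and the other two, joined together, is then at most $\sum_e\lambda_em_e^2/M^2$. This resistance is at least $r_3$. Consequently, for fixed positive $y$ and $Q^2$, the function $h_0$ is analytic in $x$ outside $(-\infty,-M^2]$.

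  It therefore has an expansion $h_0=\sum_nc_nz^n$, convergent for $|z|<1$, in the variable

$$
z=\frac{\sqrt{x_0+M^2}-\sqrt{x+M^2}}{\sqrt{x_0+M^2}+\sqrt{x+M^2}} .
$$

  The $c_n$ are fixed by derivatives of $h_0$ at the edge $x=x_0$, taken from inside $\mathcal E$.

  For $Q\le m$ we have $x_0\le y$ and $0\le m^2-Q\sqrt y\le m^2$ in $\mathcal S$. Using $\kappa(m^2+y)=m^2(\sqrt y+Q)^2+(m^2-Q\sqrt y)^2$, we find

$$
\frac{x_0-x_-}{x_0+M^2}=\frac{x_0}{x_0+M^2}\,\frac{(m^2-Q\sqrt y)^2}{\kappa\,(m^2+y)}\le\frac{m^2x_0}{(x_0+M^2)(x_0+m^2)}\le\frac{m^2}{(m+M)^2}.
$$

  With $m_\pi=135$ MeV, the whole strip thus satisfies

$$
0\le z\le\frac{m+M-\sqrt{M(2m+M)}}{m+M+\sqrt{M(2m+M)}}<0.34 . \tag{18}
$$

  If $|h_0|\le H$ on a circle $|z|=\varrho$ with $0.34<\varrho<1$, Cauchy's estimate bounds the remainder after order $n$ by $H(0.34/\varrho)^{n+1}/(1-0.34/\varrho)$.

### 2.5 Checks

We test the kernel, and the sign and normalization of Eq. (10), in three ways.

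- **A function of $y$ alone.** Since $D=m^2-(k+q')^2$ and $k^2=0$, Lorentz invariance requires $\int[dl]\,F(y)/D=\int dy\,yF(y)/(m^2+y)$ for all $Q$.

  In our representation, set $x=y+Q^2-2Q\sqrt y\cos\phi$ and $\varepsilon=\kappa\sqrt y/[Q(m^2+y)]$. Then $\kappa w_0=\arg(1-\varepsilon e^{-i\phi})$. Its integral over $x$ is $\pi Q\sqrt y\,\varepsilon$ for $\varepsilon\le1$, and $\pi Q\sqrt y\,(2-1/\varepsilon)$ for $\varepsilon\ge1$. The strip exists only in the second case, where it adds $\pi(x_0-x_-)=\pi Q\sqrt y\,(\varepsilon+1/\varepsilon-2)$. In both cases, dividing by $\pi\kappa$ gives $y/(m^2+y)$.

- **A scalar triangle.** Take $Ph_0=1/[x(y+m^2)]$ and $Q\to0$. Only the strip contributes, and it gives

$$
\frac1{m^2}\int_0^\infty\frac{dy}{y+m^2}\,\ln\!\left(1+\frac{m^2}{y}\right)=\frac{\pi^2}{6m^2}.
$$

  Feynman parameters give $m^{-2}\int_0^1\!\int_0^1du\,dv/(1-uv)$, which is the same number. The example shows that the strip cannot be omitted.

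- **The ultraviolet logarithm.** At large $l$, the operator product of $J^\mu$ and $j^\rho$ contributes $(i/l^2)\,\bar d\,[Q_u\gamma^\mu\hat l\gamma^\rho-Q_d\gamma^\rho\hat l\gamma^\mu](1-\gamma_5)u$. After averaging over directions, $N\cdot W\to-(4Q_u-Q_d)T_0=-3T_0$.

  Equation (10) then gives a relative correction $(3\alpha/2\pi)\ln\Lambda^2$. The τ wave function and the charged quark currents each give $-(\alpha/4\pi)\ln\Lambda^2$. The total, $(\alpha/\pi)\ln\Lambda^2$, cancels the Λ dependence of Eq. (4).

### 2.6 Relation to measured spectra

Three further inputs are needed to apply Eq. (3) to existing data. They are not Euclidean quantities, and we do not compute them.

- **The region above the τ mass.** Decays determine $R_\tau$ only for $s<m^2$, so the part of $\Delta a_\mu$ from $s>m^2$ must be subtracted. For free quarks the whole of that region contributes about $(\alpha m_\mu/3\pi)^2\,3/(2m^2)=32\times10^{-10}$ to $a_\mu$. The $\delta_{\rm SD}$ term there is explicit, and each further unit of $\alpha/\pi$ is worth only $0.07\times10^{-10}$. A perturbative estimate should therefore suffice. An upper cut on the spectrum is common to all τ-based evaluations [8, 18].

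- **The mass variable.** If events are binned in the hadronic mass squared $s_h$, the τ integral must be corrected by $\int d\Gamma_\gamma\,[U(s)-U(s_h)]$. Here $d\Gamma_\gamma$ is the radiative decay rate, and $U$ is the weight that Eqs. (1) and (2) give to $d\Gamma_V/ds$. The bracket vanishes for soft photons, so this term is finite and measurable.

- **The selection of vector states.** For pionic final states, experiments select even G-parity. Let $I_{V,A}$ be the amplitudes for radiation from the τ, and $F_{V,A}$ those for radiation from the hadrons through $j_0$. Comparing cuts, the virtual terms agree. The rate $\Gamma_V$ exceeds the G-even rate by the phase space integral of

$$
|F_V|^2+2\,{\rm Re}\,F_V^*I_A-|F_A|^2-2\,{\rm Re}\,F_A^*I_V .
$$

  The interference of vector and axial emission from the hadrons integrates to zero by parity. Pions carry no isoscalar charge, so $F_{V,A}$ have no soft pole and the integral is finite.

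The last two items involve only real photons. Every virtual photon effect, including the ρ mass, width and coupling differences, is contained in Eq. (3).

## 3 Conclusions

Under assumptions (A) and (B), the first-order IB correction to the $g-2$ integral of the photon-inclusive τ spectral function is given exactly by Eq. (3). It takes the place of the model-dependent factors used in Ref. [3] and its updates, with the correspondence shown in Table 1.

The advance over Refs. [8, 9] concerns the non-factorizable term. For this observable it requires no spectral reconstruction. It is an integral of a three-current QCD correlator over spacelike virtualities with the elementary kernel (13). All the Euclidean time integrals converge. For $Q\le m_\tau$ their weights grow at most as $e^{m_\tau|t|/4}$, and they can be traded for a series in a variable smaller than 0.34.

We have not obtained a new numerical value of $\Delta a_\mu$. That requires a lattice evaluation of Eqs. (9) and (13), whose statistical cost we have not assessed, together with the inputs of subsection 2.6.
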